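\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title{Proof of Reentrance and Asymptotically Exact Phase Boundary
in the Mixed-Field Antiferromagnetic Ising Model
on High-Dimensional Hypercubic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Prompted by the narrow reentrant region found numerically on the square
lattice, we study the ground state of the antiferromagnetic Ising model on
the $d$-dimensional hypercubic lattice in a longitudinal field $h$ and a
transverse field $\Gamma$. We prove that the disordered phase is reentrant
for every sufficiently large finite $d$. We also locate the phase boundary
at small $\Gamma$ by matching bounds,
$h_{\rm c}=dJ+[\kappa+o(1)]\sqrt d\,\Gamma$, where
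$\kappa=[(\sqrt2-1)e^{1-\sqrt2}]^{1/2}=0.5232\ldots$ and the error vanishes
as $d\to\infty$ and $\sqrt d\,\Gamma/J\to0$. In every dimension, including
$d=2$, we bound $h_{\rm c}-dJ$ from above by an explicit multiple of
$\Gamma$, which rules out the mean-field $\Gamma^{2/3}$ law. The proof of
order rests on an infrared bound that remains valid in a longitudinal field.
\end{abstract}

\maketitle

Arrays of Rydberg atoms realize Ising antiferromagnets whose longitudinal
field $h$ and transverse field $\Gamma$ are set by a laser~\cite{browaeys}.
Reliable ground-state phase diagrams are needed to calibrate such
simulators. On the $d$-dimensional hypercubic lattice with coupling $J$,
the most delicate region surrounds $(\Gamma,h)=(0,dJ)$. The classical ground
state is macroscopically degenerate there, and quantum fluctuations alone
decide whether the system orders.

The outcome depends on the dimension. In a chain, the transition field
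$h_{\rm c}$ decreases with $\Gamma$. In the mean-field (MF) approximation,
it initially increases as $\Gamma^{2/3}$, so that the disordered phase is
reentrant~\cite{ovchinnikov}. Using quantum Monte Carlo (QMC) simulations,
Kaneko, Douda, Goto, and Danshita found that reentrance survives on the
square lattice~\cite{kaneko}. They assumed the form
$h_{\rm c}\simeq dJ+c'_d\Gamma$, estimated $c'_2\simeq0.16$, and suggested
that the reentrant region may widen in three dimensions. The blockade limit
$J\to\infty$ has been studied by QMC for $d=2$~\cite{yue} and by
variational and exact-diagonalization methods for $d\le3$~\cite{li}.

To our knowledge, this reentrance has not been proved in any finite
dimension, and the growth of $c'_d$ with $d$ is unknown. The closest
rigorous results concern the classical hard-core lattice gas. Hadas and
Peled proved that it orders at fugacities above $C\ln d/d$~\cite{hadas}.
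Keevash lowered this threshold to $[e+o(1)]/(2d)$~\cite{keevash}, matching
the uniqueness bound of Weitz~\cite{weitz}. These results do not determine
the quantum phase boundary. Treating the perturbative spin-flip probability
$\Gamma^2/[4(h-dJ)^2]$ as a fugacity would give $c'_d\simeq0.429\sqrt d$,
which turns out to be incorrect.

In this letter, we prove reentrance in all sufficiently high dimensions and
determine the leading behavior of $c'_d$. The Hamiltonian is
\begin{equation}
 H=J\sum_{\langle i,j\rangle}\hat S^z_i\hat S^z_j
   -h\sum_i\hat S^z_i-\Gamma\sum_i\hat S^x_i ,\qquad J,\Gamma>0,
\end{equation}
for spins $1/2$ on a periodic lattice of $N_{\rm s}=L^d$ sites with even
$L\ge6$. We write $z=2d$, $\Delta=h-dJ$, and $n_i=1/2-\hat S^z_i$, and we
put $\sigma_i=+1$ on even sites and $-1$ on odd sites. The ground state is
unique by the Perron--Frobenius theorem.

We distinguish the phases by the staggered moment and susceptibility,
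\begin{equation}
 m_L^2=\frac{\langle M^2\rangle_{\beta=\infty}}{N_{\rm s}^2},\qquad
 \chi_L=\lim_{\beta\to\infty}\frac{\langle W^2\rangle}{\beta N_{\rm s}},
 \qquad M=\sum_i\sigma_in_i,\qquad W=\int_0^\beta M(\tau)\,d\tau .
\end{equation}
The ground state is called \emph{ordered} if $\liminf_Lm_L^2>0$ and
\emph{disordered} if $\sup_L\chi_L<\infty$. The spectral representation and
the sum rule $\frac12\langle[M,[H,M]]\rangle\le\Gamma N_{\rm s}/4$ give
$\langle M^2\rangle\le N_{\rm s}(\Gamma\chi_L/8)^{1/2}$. A disordered ground
state therefore has $m_L^2=O(1/N_{\rm s})$.

\medskip
\noindent\textbf{Theorem.}
{\itshape Let $b_{\rm c}=\sqrt2-1$ and
$\kappa=(b_{\rm c}e^{-b_{\rm c}})^{1/2}$. For every
$\epsilon\in(0,\kappa/2)$ there are $d_0$ and $\gamma>0$ such that, for all
$d\ge d_0$ and $0<\Gamma\le\gamma J/\sqrt d$, the ground state is

\emph{(i)} disordered if $\Delta\ge(\kappa+\epsilon)\sqrt d\,\Gamma$;

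\emph{(ii)} ordered if
$\epsilon\sqrt d\,\Gamma\le\Delta\le(\kappa-\epsilon)\sqrt d\,\Gamma$.

\noindent Moreover, for all $d\ge1$ and $\Gamma>0$, it is

\emph{(iii)} disordered if
$\Delta>[(1+\sqrt2)(2d+1)/(4e)]^{1/2}\,\Gamma$.}
\medskip

Let $h_{\rm c}(\Gamma)$ be the supremum of the fields at which the ground
state is ordered. In the range of (i) and (ii) we obtain
\begin{equation}
 \left|\frac{h_{\rm c}(\Gamma)-dJ}{\sqrt d\,\Gamma}-\kappa\right|\le\epsilon .
 \label{eq:main}
\end{equation}
This holds down to $\Gamma\to0$ at fixed $d$.

Reentrance follows at once. Take $\epsilon=\kappa/4$ and $d\ge d_0$, and fix
$0<\Delta\le\gamma\kappa J/2$. The ground state is disordered at small
$\Gamma$ by (iii) and ordered at $\Gamma=2\Delta/(\kappa\sqrt d)$ by (ii).
At large $\Gamma$, $H$ is a weak finite-range perturbation of independent
gapped spins and has a gap bounded below uniformly in $L$~\cite{yarotsky}.
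The sum rule then bounds $\chi_L$, so the ground state is disordered again.

To prove the theorem, we map the model onto a gas of rods in imaginary time.
We first derive (iii), then solve the large-$d$ equation for the rod
density, and finally establish (i) and (ii).

Up to a constant,
$H=J\sum_{\langle i,j\rangle}n_in_j+\Delta\sum_in_i-\Gamma\sum_i\hat S^x_i$.
From now on $\Delta>0$ is the unit of energy, and
\begin{equation}
 K=\frac{z\Gamma^2}{4\Delta^2},\qquad
 K_{\rm c}=\frac1{2\kappa^2}=\frac{e^{b_{\rm c}}}{2b_{\rm c}}=1.8265\ldots .
\end{equation}
In the world-line expansion, a \emph{rod} $x=(i,I)$ is a maximal arc
$I=[t,t+\ell]$ of the time circle on which $n_i=1$. We write
$dI=dt\,d\ell$, $\int dx=\sum_i\int dI$, and $w=w(\ell)=1+\ell$. Each rod
carries two spin flips, so the partition function is exactly $Z(\lambda)$,
where
\begin{equation}
 Z(\mu)=\sum_{n\ge0}\frac1{n!}\int\prod_{k=1}^n\mu(x_k)\,dx_k
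 \prod_{k<l}[1-f(x_k,x_l)],\qquad \lambda(x)=\frac Kz\,e^{-\ell}.
\end{equation}
Here $f=1$ for overlapping rods on one site, $f=1-e^{-J|I\cap I'|}$ for rods
on neighboring sites, and $f=0$ otherwise. For neighbors,
$V(\ell,\ell')=\int dt'f$ is at most $\ell+\ell'$ and tends to this value as
$J,\beta\to\infty$. The full circle is one further rod, with $\ell=\beta$
and weight $e^{-\beta}$. Its contribution to each integral below is
$e^{-\beta}$ times at most a polynomial in $\beta$. We omit it because
$\beta\to\infty$ is taken first.

We use two tools throughout. The first is a recursion of the type developed
for classical repulsive gases~\cite{meeron,michelen}. For a function
$0\le\phi\le1$ of one rod, define
\begin{equation}
 q_\mu(\phi)=\frac{Z(\mu(1-\phi))}{Z(\mu)}
 =\Big\langle\prod_{y\in\xi}[1-\phi(y)]\Big\rangle_\mu,\qquad
 p_\mu(x)=q_\mu(f(x,\cdot))\le1,
\end{equation}
where $\xi$ is the rod configuration. Since
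$p_\mu=\delta\ln Z/\delta\mu$, the rod density is $\mu p_\mu$, and
\begin{equation}
 -\ln q_\mu(\phi)=\int_0^1ds\int dy\,\phi(y)\mu(y)\,p_{\mu(1-s\phi)}(y).
 \label{eq:rec}
\end{equation}
We call $\phi$ a \emph{probe} of length $\ell\ge0$ if it is supported on the
rods of one site that meet a given arc of length $\ell$. The function
$f(x,\cdot)$ is a sum of $z+1$ probes. Both $1-n_i(\tau)$ and
\begin{equation}
 a_i(I)=\exp\Big[-J\int_In_i(\tau)\,d\tau\Big]
\end{equation}
have the form $\prod_{y\in\xi}[1-\phi(y)]$ with a probe $\phi$. Every probe
satisfies
\begin{equation}
 \int\phi\lambda\le\frac{Kw(\ell)}z,\qquad
 \int\phi\lambda w\le\frac{3Kw(\ell)}z .
 \label{eq:probe}
\end{equation}

The second tool is the Fortuin--Kasteleyn--Ginibre (FKG)
inequality~\cite{fkg}. In the variables $\sigma_in_i(\tau)$, each Trotter
approximant is an Ising ferromagnet in a field. Increasing functions of
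these variables are thus positively correlated. This persists in continuous
time and after conditioning on the world lines of any set of sites. If
$U+F$, $U-F$, and $F'$ are increasing, it follows that~\cite{newman}
\begin{equation}
 |\Cov(F,F')|\le\Cov(U,F'),\qquad \Var F\le\Var U .
 \label{eq:fkg}
\end{equation}

Statement (iii) follows from the square-root contraction of
Ref.~\cite{michelen}. Apply a staggered field by replacing $\mu$ with
$\mu e^{\theta\sigma_i\ell}$, and let $D=|\partial_\theta\ln q_\mu(\phi)|$ at
$\theta=0$. Differentiate Eq.~\eqref{eq:rec} and use the Cauchy--Schwarz
inequality. With $p'$ and $D'$ referring to the rod $y$ and the activity
$\mu(1-s\phi)$, this gives, for $\mu\le\lambda$,
\begin{equation}
 qD^2\le(-q\ln q)\int_0^1ds\int dy\,\phi\lambda\,p'\,(\ell_y+D')^2 .
\end{equation}
Let $X$ be the supremum of $qD^2/(\ell+\sqrt2)$ over $\mu\le\lambda$ and over
all $\phi$ that are probes or equal to some $f(x,\cdot)$. It is finite at
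finite $L$ and $\beta$. We have $-q\ln q\le1/e$ and
$\int_0^\infty e^{-\ell'}(\ell+\ell')(\ell'+\sqrt2)\,d\ell'
=(1+\sqrt2)(\ell+\sqrt2)$. Hence, for every $\eta>0$,
\begin{equation}
 X\le(1+\eta)\frac{(1+\sqrt2)(z+1)K}{ez}\,X+C_\eta ,
\end{equation}
with $C_\eta$ independent of $L$ and $\beta$. Under the hypothesis of (iii),
the coefficient of $X$ is below one for small $\eta$, so $X$ is uniformly
bounded. By symmetry,
$\langle W^2\rangle/(\beta N_{\rm s})=\Cov(n_0(0),W)$. This equals $qD$ for
the probe of $1-n_0(0)$ and is therefore bounded, which proves (iii).

We next study the large-$d$ form of Eq.~\eqref{eq:rec}, whose relevance is
justified below. It is the order-reversing map
\begin{equation}
 (Tp)(\ell)=\exp\Big[-K\int_0^\infty(\ell+\ell')e^{-\ell'}p(\ell')\,d\ell'\Big].
\end{equation}
Every image has the form $e^{-b-\alpha\ell}$, and $T$ maps $(\alpha,b)$ to
$(Ke^{-b}/u,\,Ke^{-b}/u^2)$ with $u=1+\alpha$. There is a unique fixed point
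$p_*$, given by
\begin{equation}
 u=\frac1{1-b},\qquad K=\frac{be^b}{(1-b)^2},\qquad 0\le b<1 .
\end{equation}
Put $\rho=Ke^{-\ell}p_*$ and
$(\mathcal Kv)(\ell)=\int(\ell+\ell')\rho(\ell')v(\ell')\,d\ell'$. The
zeroth, first, and second moments of $\rho$ are $bu$, $b$, and $2b/u$. Thus
\begin{equation}
 \mathcal K\psi=(1+\sqrt2)\,b\,\psi,\qquad \psi(\ell)=\ell+\sqrt2/u .
 \label{eq:eig}
\end{equation}
The eigenvalue crosses one at $b=b_{\rm c}$, that is, at $K=K_{\rm c}$.

Above $K_{\rm c}$, the fixed point fails to maximize the functional
\begin{equation}
 \Phi(p)=K\int_0^\infty e^{-\ell}\,[\,p-p\ln p+Tp\,]\,d\ell .
\end{equation}
Indeed, let $v=1-e^{-t\psi}$ with small $t>0$. Using
$\ln p_*=-\mathcal K1$ and the symmetry of the kernel, we find
\begin{align}
 \Phi(p_*e^{-t\psi})-\Phi(p_*)
 &=\int\rho\,\big[e^{\mathcal Kv}-1-\mathcal Kv-v-(1-v)\ln(1-v)\big]
 \nonumber\\
 &=\frac{t^2}2\big[(1+\sqrt2)^2b^2-1\big]\int\rho\psi^2+o(t^2)>0 .
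 \label{eq:unstable}
\end{align}

Below $K_{\rm c}$, local stability is not enough, and we must also exclude
cycles of period two. In this paragraph and the next, $x$ and $y$ denote the
two values of $b$ in a cycle. The corresponding values of $u$ obey
$u_1=1+xu_2$ and $u_2=1+yu_1$. Hence $xy<1$ and
\begin{equation}
 K=\frac{xe^y(1+y)^2}{(1-xy)^2}=\frac{ye^x(1+x)^2}{(1-xy)^2}.
 \label{eq:cycle}
\end{equation}
The case $x=y$ is the fixed point. Otherwise $g(x)=g(y)$, where
$g(t)=te^{-t}/(1+t)^2$ increases up to $b_{\rm c}$ and then decreases, so we
may take $x<b_{\rm c}<y$. We show that $K\ge K_{\rm c}$. If $y\ge1.83$, then
$K>y>K_{\rm c}$. If $1.55\le y\le1.83$, then $x>g(x)\ge g(1.83)>0.036$, and
the last expression in Eq.~\eqref{eq:cycle} exceeds $1.9$.

For $y\le1.55$, put $c=0.13$ and define $\tilde x$ by
$(\tilde x+c)(y+c)=(b_{\rm c}+c)^2$. The mean $A=(\tilde x+y)/2$ increases
with $y$ and lies in $[b_{\rm c},0.8]$. On this interval,
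$P=\tilde xy=b_{\rm c}^2-2c(A-b_{\rm c})$ lies in $(0.07,0.18)$.
Differentiation gives
\begin{equation}
 (y+c)\frac{d}{dy}\ln\frac{g(y)}{g(\tilde x)}
 =-2-2c-2A+\frac{2cA}P+\frac{4(1-c)(1+A)}{1+2A+P}.
\end{equation}
Both fractions are convex in $A$. The right side vanishes at $A=b_{\rm c}$,
where its slope is
\[
 2\big\{-1+c/b_{\rm c}^2+2c^2/b_{\rm c}^3+(1-c)[1-\sqrt2(1-c)]\big\}>0.06 .
\]
It is therefore nonnegative, so $g(\tilde x)\le g(y)=g(x)$ and
$\tilde x\le x$. The geometric mean of the two expressions in
Eq.~\eqref{eq:cycle} increases with $x$, whence
\begin{equation}
 K\ge\frac{\sqrt P\,(1+2A+P)\,e^A}{(1-P)^2}.
\end{equation}
The logarithm of the right side is concave in $A$, since its second
derivative is at most $-2c^2/P^2+8c^2/(1-P)^2<0$. The right side equals
$K_{\rm c}$ at $A=b_{\rm c}$ and exceeds $1.83$ at $A=0.8$. Thus
$K\ge K_{\rm c}$ in all cases.

Now define $\pi_0^+=1$, $\pi_0^-=0$, and $\pi^\pm_{n+1}=T\pi^\mp_n$. These
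sequences are monotone, and $T$ exchanges their limits. The absence of
cycles implies
\begin{equation}
 \pi^\pm_n\to p_*\qquad\text{for }K<K_{\rm c}.
 \label{eq:conv}
\end{equation}

We return to the lattice. If (i) or (ii) were false, there would be a
sequence of counterexamples with $d\to\infty$, $\sqrt d\,\Gamma/J\to0$, and
$K\to K_\infty$. Here $0\le K_\infty<K_{\rm c}$ for (i) and
$K_{\rm c}<K_\infty<\infty$ for (ii). In our units $J\to\infty$ unless
$K_\infty=0$. Limits below are taken along this sequence, with $L$ and
$\beta$ sufficiently large for each member. The objects $T$, $p_*$, $\psi$,
and $\Phi$ refer to $K_\infty$. Constants $C$ may depend on $K_\infty$ and on
fixed integers $R$ and $r$, but not on $d$, $J$, $L$, $\beta$, or the rods.

Both proofs need a bound on the influence of distant sites. Fix $R\ge0$ and
condition on all world lines outside the ball $|i|\le R$, where $|i|$ is the
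graph distance from the origin. The gas inside has activity $\lambda$, except
that on a site $j$ with $|j|=R$ it is multiplied by $\prod_{j'}a_{j'}(I)$,
with $j'$ running over the outer neighbors of $j$. Let $\phi$ be a probe at
the origin, and vary an activity $\mu\le\lambda$ on the ball at a rate
$\dot\mu$. Differentiating Eq.~\eqref{eq:rec} and iterating, we obtain
\begin{equation}
 |\dot q_\mu(\phi)|\le\int dy\,G(y)|\dot\mu(y)|,\qquad
 G(y)=\phi(y)+\sum_{n\ge1}\int\phi(x_1)
 \prod_{k=1}^n\lambda(x_k)\,\bar p(x_k)\,f(x_k,x_{k+1})\,dx_k ,
 \label{eq:path}
\end{equation}
where $x_{n+1}=y$. Here $\bar p(x_k)$ is any upper bound on $p_{\mu'}(x_k)$
for the activities $\mu'$ that occur at that stage of the path. One may
always take $\bar p=1$.

To check convergence, use the weight $w$ and Eq.~\eqref{eq:probe}. A step
away from the origin contributes at most $3K$. All other steps together
contribute at most $3K(R+1)/z$, because a site has at most $R$ inner
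neighbors. A path with $m$ such other steps has at most $R+m$ outward steps,
and there are at most $2^{R+2m+1}$ orderings. Therefore, for large $d$, the
remainder of the iteration vanishes and
\begin{equation}
 \int G\lambda w\le Cw(\ell)/z .
 \label{eq:Gsum}
\end{equation}
Paths with $m\ge1$ contribute only $Cw(\ell)/z^2$ to this integral.

Let $O$ be the observable of the probe $\phi$. Interpolating linearly between
the activities produced by two exterior configurations gives
\begin{equation}
 \big|\langle O|\xi\rangle-\langle O|\xi'\rangle\big|
 \le\sum_{|j|=R}\sum_{j'}\int dI'\,G(j,I')\lambda(I')\,
 \big|a_{j'}(I';\xi)-a_{j'}(I';\xi')\big| .
 \label{eq:lip}
\end{equation}
All sites $j'$ have the same parity. Hence Eq.~\eqref{eq:fkg} applies to
$F=\langle O|\xi\rangle$ with
$U=-\sum_{j,j'}\sigma_{j'}\int G\lambda\,a_{j'}$.

To prove (i), we estimate the purely outward paths sharply. Let
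$\mathcal E_m$ be the set of activities $\mu\le\lambda$ on the ball that equal
$\lambda$ for $m<|i|<R$. Let $p^+_m(\ell)$ and $p^-_m(\ell)$ be the supremum
and infimum of $p_\mu(x)$ over $\mu\in\mathcal E_m$ and rods of length $\ell$
with $|i|=m$. For such a rod, $\mu[1-sf(x,\cdot)]\in\mathcal E_{m+1}$. We may
thus take $\bar p=p_m^+$ at distance $m$ along an outward path.

For $m\le R-2$, the rod has between $z-R$ and $z$ outer neighbors, all with
activity $\lambda$. Equation~\eqref{eq:rec} yields
\begin{equation}
 -\ln p^+_m\ge\Big(1-\frac Rz\Big)K\!\int Ve^{-\ell'}p^-_{m+1}\,d\ell',\qquad
 -\ln p^-_m\le K\!\int Ve^{-\ell'}p^+_{m+1}\,d\ell'+\frac{Cw}z .
\end{equation}
Fatou's lemma and downward induction from $m=R-1$ give
$\limsup p^+_m\le\pi^+_{R-1-m}$ and $\liminf p^-_m\ge\pi^-_{R-1-m}$. Define
\begin{equation}
 \vartheta(p)=\sup_{\ell\ge0}\frac{K_\infty}{\psi(\ell)}
 \int(\ell+\ell')e^{-\ell'}p(\ell')\psi(\ell')\,d\ell' .
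\end{equation}
We integrate an outward path from its outer end. The sum over $j'$ supplies a
factor of at most $z$, which cancels the factor $1/z$ from the first rod. The
other paths contribute $O(1/z)$ in total. Consequently,
\begin{equation}
 \limsup\,\sup_\phi\frac1{\psi(\ell)}\sum_{j,j'}\int G\lambda\psi\,dI'
 \le\vartheta(1)\prod_{n=0}^{R-1}\vartheta(\pi^+_n).
 \label{eq:contr}
\end{equation}
By Eqs.~\eqref{eq:eig} and \eqref{eq:conv},
$\vartheta(\pi_n^+)\to(1+\sqrt2)b<1$. We fix $R$ so that the right side is
below $1/4$.

Let $X$ now be the supremum of $|\Cov(O,W)|/\psi(\ell)$ over the observables
$O=a_i(I)$ and $O=1-n_i(\tau)$. By symmetry we may take $i=0$, and
\begin{equation}
 \Cov(O,W)=\Cov(\langle O|\xi\rangle,W)+\langle\Cov(O,W|\xi)\rangle .
\end{equation}
Since $W$ is increasing, Eqs.~\eqref{eq:fkg}, \eqref{eq:lip}, and
\eqref{eq:contr} bound the first term by $X\psi(\ell)/2$ for all late members
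of the sequence. The second term is a response with $|\dot\mu|\le\lambda\ell'$
and is at most $Cw/z$ by Eq.~\eqref{eq:Gsum}. Thus $X\le X/2+C/z$, uniformly
in large $L$ and $\beta$. As $X$ is finite, $\chi_L$ is bounded. These members
are not counterexamples, and (i) follows.

For (ii), we compare the lattice model with its large-$d$ limit by means of
an infrared bound, in the spirit of Biskup and Chayes~\cite{biskupchayes}.
The standard bound~\cite{fss} is unavailable, because the longitudinal field
destroys the reflection positivity across bonds on which it relies. Finding a
version for the hard-core gas was posed as Problem 8.3 of Ref.~\cite{biskup}.
We derive the following substitute, which holds for every $d\ge2$ and every
$J$. Let $\omega(I)\ge0$ be bounded and supported on $\ell\le\ell_0$. Put
$A_i=\int dI\,\omega(I)a_i(I)$ and
$S(\bm k)=\sum_je^{i\bm k\cdot\bm r_j}\Cov(A_0,A_j)\ge0$. Then
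\begin{equation}
 S(\bm k)\,\frac1d\sum_{\nu=1}^d\sin^2k_\nu\le4B,\qquad
 B=e^{4K(1+\ell_0)}\Big[\int\frac{\omega^2}\lambda\,dI
 +\Big(\int\omega\,dI\Big)^2\Big].
 \label{eq:ir}
\end{equation}

To derive it, let $\Pi$ be the configuration on the two planes $i_1=0$ and
$i_1=L/2$, and let $e_1$ be the first unit vector. Given $\Pi$, the two open
halves of the lattice are independent, and their laws are mirror images. Let
$E$ be the set of sites of one parity in the plane $i_1=0$. For $x=(i,I)$ with
$i\in E$, the conditional intensity factorizes as
\begin{equation}
 \lambda^*(x)=\lambda(x)\prod_{y\in\xi}[1-f(x,y)]
 =\lambda(I)\,U_i(I)\,a_{i+e_1}(I)\,a_{i-e_1}(I),
\end{equation}
where $U_i(I)$ collects the factors from rods in the plane. Consider
\begin{equation}
 \mathcal N=\sum_{x\in\xi\text{ on }E}\frac{\omega}{\lambda}(x)
 -\int_Edx\,\frac\omega\lambda(x)\,\lambda^*(x).
\end{equation}
We expand its square using the Georgii--Nguyen--Zessin identity
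$\langle\sum_{x\in\xi}F(x,\xi\setminus x)\rangle
=\int dx\,\langle F(x,\xi)\lambda^*(x)\rangle$~\cite{gnz}. Since
$\lambda^*\le\lambda$ and $E$ contains no neighboring sites,
\begin{equation}
 \langle\mathcal N^2\rangle
 =\int_E\frac{\omega^2}{\lambda^2}\langle\lambda^*\rangle
 +\iint_E\frac\omega\lambda(x)\frac\omega\lambda(y)f(x,y)
 \langle\lambda^*(x)\lambda^*(y)\rangle
 \le|E|\Big[\int\frac{\omega^2}\lambda\,dI+\Big(\int\omega\,dI\Big)^2\Big].
 \label{eq:noise}
\end{equation}
Averaging $\mathcal N$ over the left half can only reduce its variance at
fixed $\Pi$. Therefore
\begin{equation}
 \langle\mathcal N^2\rangle\ge\sum_{i,j\in E}\iint dI\,dI'\,\omega(I)\omega(I')
 \big\langle U_i(I)U_j(I')\,\bar a_i(I)\bar a_j(I')\,Q\big\rangle,
 \label{eq:lower}
\end{equation}
where $\bar a_i(I)=\langle a_{i-e_1}(I)|\Pi\rangle$ and
$Q=\Cov(a_{i+e_1}(I),a_{j+e_1}(I')|\Pi)$. The FKG inequality gives $Q\ge0$.
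Equations~\eqref{eq:rec} and \eqref{eq:probe} give
$\bar a_i(I)\ge e^{-K(1+\ell_0)}$.

The factors $U_i$ can vanish, so they must be removed on average. Let
$Z_+(\Pi)$ be the partition function of one open half. We claim that $Z_+^2Q$
does not increase when a rod is added to $\Pi$. Following the
duplicate-variable method~\cite{lebowitz}, write $Z_+^2Q$ in a Trotter
approximant as a sum over two copies $\xi,\xi'$ of the half. The summand is
the product of their Boltzmann weights and
$\frac12[a(\xi)-a(\xi')][a'(\xi)-a'(\xi')]$, where $a$ and $a'$ are the two
observables in $Q$. Fix $n+n'$ at every space-time point. The nonzero
differences $\sigma_i(n_i-n'_i)$ then form an Ising ferromagnet in zero field.
The two brackets are odd in these variables and monotone in the same
direction, so their product has nonnegative mean by FKG. The configuration
$\Pi$ couples only to $n+n'$, through a positive factor that decreases when
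rods are added. This proves the claim, which passes to continuous time.

Relative to the Poisson process of intensity $\lambda$, the density of $\Pi$
is proportional to $Z_+^2$ times the in-plane Boltzmann factor. By the claim,
this density multiplied by $Q$ is a decreasing function of $\Pi$. So are $U_i$
and $U_j$, and each has Poisson mean at least $e^{-K(1+\ell_0)}$. Decreasing
functions of a Poisson process are positively correlated~\cite{last}, and hence
$\langle U_iU_jQ\rangle\ge e^{-2K(1+\ell_0)}\langle Q\rangle$.
Equations~\eqref{eq:noise} and \eqref{eq:lower} now give
\begin{equation}
 \sum_{i,j\in E}\langle\Cov(A_{i+e_1},A_{j+e_1}|\Pi)\rangle\le|E|\,B ,
 \label{eq:condvar}
\end{equation}
in which every term is nonnegative.

It remains to pass to momentum space. Let
$\Psi_m=\sum_{j:\,j_1=m}e^{i\bm k_\perp\cdot\bm r_j}(A_j-\langle A_j\rangle)$
and $\mathcal C(m)=\langle\Psi_0^*\Psi_m\rangle$, which is real and even.
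Splitting $\Psi_1$ into its two parities and using Eq.~\eqref{eq:condvar}, we
find
\[
 \mathcal C(0)-\mathcal C(2)=\tfrac12\langle|\Psi_1-\Psi_{-1}|^2\rangle
 =\langle\Var(\Psi_1|\Pi)\rangle\le2L^{d-1}B .
\]
For $1\le m<L/2$, conditional independence gives
\[
 D_m\equiv\mathcal C(2m+2)-2\mathcal C(2m)+\mathcal C(2m-2)
 =\big\langle|\langle\Psi_{m+1}-\Psi_{m-1}|\Pi\rangle|^2\big\rangle\ge0 .
\]
The $D_m$ sum to zero over $0\le m<L/2$, and
$D_0=-2[\mathcal C(0)-\mathcal C(2)]$. Their Fourier transform therefore obeys
\[
 2L^{d-1}\sin^2k_1\,[S(\bm k)+S(\bm k+\pi e_1)]
 =-\sum_mD_m\cos(2k_1m)\le2|D_0|\le8L^{d-1}B .
\]
Averaging over the $d$ directions proves Eq.~\eqref{eq:ir}.

We can now prove (ii). For each counterexample there are arbitrarily large $L$
with arbitrarily small $m_L^2$. We first show that the field acting on a rod
then ceases to fluctuate. Let $\mathsf P$ be the transition matrix of the
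simple random walk, and let $\sd$ denote the standard deviation. Put
\begin{equation}
 Y_r(I)=\sum_i\mathsf P^r(0,i)\,a_i(I),\qquad
 s_r=\sup_I\frac{\sd Y_r(I)}{w(\ell)} .
\end{equation}
For $R=0$ and $O=a_0(I)$, write $\omega_I=z\lambda G$. The path expansion
\eqref{eq:path} gives
\begin{equation}
 \omega_I(I')\le Cw(\ell),\qquad
 \int dt'\,\omega_I(I')\le Cw(\ell)w(\ell')e^{-\ell'} .
 \label{eq:omega}
\end{equation}
The sum $Y_r$ lives on one sublattice, and we condition on the other. The
$a_i(I)$ are then independent, each with variance at most $Kw/z$. Also,
$\sum_i\mathsf P^r(0,i)^2=\mathsf P^{2r}(0,0)\le Cz^{-r}$, because the steps
of a closed walk pair up by direction. The variance of the conditional mean is
controlled by Eqs.~\eqref{eq:fkg} and \eqref{eq:lip}. Thus
\begin{equation}
 \sd Y_r(I)\le Cw\,z^{-(r+1)/2}+\sd\int dI'\,\omega_I(I')\,Y_{r+1}(I'),
 \label{eq:boot}
\end{equation}
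and Minkowski's inequality gives $s_r\le Cz^{-(r+1)/2}+Cs_{r+1}$.

We close this recursion at a fixed integer $r\ge16K_\infty+9$. Take
$\ell_0=4\ln z$. By Eq.~\eqref{eq:omega}, lengths $\ell'>\ell_0$ contribute at
most $Cwz^{-2}$ to the last term of Eq.~\eqref{eq:boot}. Let $\omega$ be the
remaining part of $\omega_I$, for which $B\le Cw^2z^{16K+5}$. Its contribution
has variance
\begin{equation}
 \frac1{N_{\rm s}}\sum_{\bm k}\hat{\mathsf P}(\bm k)^{2r+2}S(\bm k),\qquad
 \hat{\mathsf P}(\bm k)=\frac1d\sum_\nu\cos k_\nu .
\end{equation}
For $\bm k\notin\{0,\pi\}^d$ we use Eq.~\eqref{eq:ir} and the Cauchy--Schwarz
inequality. By convexity, the Brillouin-zone average of
$(d^{-1}\sum_\nu\sin^2k_\nu)^{-2}$ is at most its finite value at $d=5$. For
large $L$, these momenta therefore contribute at most
\[
 CB\,\mathsf P^{4r+4}(0,0)^{1/2}\le CBz^{-r-1}\le Cw^2z^{-3}.
\]
For the remaining $2^d$ momenta, FKG gives
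$S(\bm k)\le\Var(\sum_i\sigma_iA_i)/N_{\rm s}$. We apply Eq.~\eqref{eq:fkg}
with $U=J\int dI'\,\omega(I')\int_{I'}M\,d\tau$. As $\beta\to\infty$, their
contribution is then at most $2^d(CJ\ell_0w)^2m_L^2$, which we make smaller
than $w^2z^{-3}$ by the choice of $L$. Hence $s_r\le Cz^{-3/2}$, and iterating
downward yields
\begin{equation}
 s_2\le Cz^{-3/2}.
 \label{eq:s2}
\end{equation}

This estimate determines the rod density. Let $p(\ell)=p_\lambda(x)$ and
$\tilde p(\ell)=\langle\prod_ja_j(I)\rangle$, where $j$ runs over the
neighbors of the origin. They differ only by the on-site exclusion, so
$0\le\tilde p-p\le Kw/z$. Conditioning on the even sublattice gives
\[
 \tilde p=\Big\langle\prod_j(1-g_j)\Big\rangle
 =\big\langle e^{-\sum_jg_j}\big\rangle+O(w^2/z),\qquad
 g_j=1-\langle a_j(I)|\text{even}\rangle\le Kw/z .
\]
By Eqs.~\eqref{eq:fkg}, \eqref{eq:lip}, and \eqref{eq:s2},
$\sd\sum_jg_j\le Czws_2\le Cwz^{-1/2}$. The pair density is at most
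$\lambda(x)\lambda(y)$, so inclusion--exclusion gives
$\langle\sum_jg_j\rangle=K\int Ve^{-\ell'}p\,d\ell'+O(w^2/z)$. Therefore
\begin{equation}
 p(\ell)=\exp\Big[-K\int V(\ell,\ell')e^{-\ell'}p(\ell')\,d\ell'\Big]
 +O(w^2z^{-1/2}).
\end{equation}
Pass to a subsequence on which $\int e^{-\ell}p$ and $\int\ell e^{-\ell}p$
converge. Then $p$ and $\tilde p$ converge pointwise to a fixed point of $T$,
which must be $p_*$.

The contradiction comes from the free energy. We compare it with a trial state
that prescribes the density on one sublattice and lets the other respond, as
Keevash does for the classical gas~\cite{keevash}. Put
$\mathcal F=2z\ln Z(\lambda)/(\beta N_{\rm s})$. Let $Z_{\rm e}(\mu)$ be the
partition function of the even sublattice alone, and let $Z_{\rm o}(\xi_{\rm e})$
be that of the odd sublattice given the even rods. We have the identity
\[
 \Big\langle\frac{\prod_{x\in\xi_{\rm e}}p_*(x)}{Z_{\rm o}(\xi_{\rm e})}\Big\rangle
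 =\frac{Z_{\rm e}(\lambda p_*)}{Z(\lambda)} .
\]
Jensen's inequality and $\ln Z(\mu)\le\int\mu$ imply
\begin{equation}
 \mathcal F\le K\int e^{-\ell}\,[\,p_*-p\ln p_*+\tilde p\,]\,d\ell
 \longrightarrow\Phi(p_*).
 \label{eq:upper}
\end{equation}
Conversely, let $p_1=p_*e^{-t\psi}$, and let $\langle\cdot\rangle_1$ refer to
the even sublattice alone with activity $\lambda p_1$. Jensen's inequality
gives
\[
 \ln Z(\lambda)\ge\ln Z_{\rm e}(\lambda p_1)
 -\Big\langle\sum_{x\in\xi_{\rm e}}\ln p_1(x)\Big\rangle_1
 +\langle\ln Z_{\rm o}\rangle_1 .
\]
Within one sublattice only the on-site exclusion acts, so $p_\mu\ge1-Kw/z$ for
all $\mu\le\lambda$. We may thus replace the density by $\mu$ and $\ln Z(\mu)$
by $\int\mu$ in each term, at a cost $O(1/z)$ in $\mathcal F$. Finally,
Eq.~\eqref{eq:rec} and $V\le\ell+\ell'$ show that the product over the
neighbors of an odd site satisfies
$\liminf\langle\prod_ja_j(I)\rangle_1\ge(Tp_1)(\ell)$. Hence
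$\liminf\mathcal F\ge\Phi(p_1)$. By Eq.~\eqref{eq:unstable}, this contradicts
Eq.~\eqref{eq:upper}. This proves (ii) and completes the proof of the theorem.

We now compare with the earlier results. The MF boundary is
$\Delta\simeq(dJ\Gamma^2)^{1/3}/2$~\cite{ovchinnikov,kaneko}. Statement (iii)
shows that this law fails as $\Gamma\to0$ in every finite dimension. In
particular,
\begin{equation}
 h_{\rm c}\le2J+1.06\,\Gamma\quad(d=2),\qquad
 h_{\rm c}\le3J+1.25\,\Gamma\quad(d=3).
\end{equation}
The first inequality establishes, as an upper bound, the linearity assumed in
Ref.~\cite{kaneko}, and it is consistent with the estimate $c'_2\simeq0.16$.
By Eq.~\eqref{eq:main}, the upper and lower limits of $(h_{\rm c}-dJ)/\Gamma$
as $\Gamma\to0$ are both $[\kappa+o(1)]\sqrt d$. The initial slope thus does
not saturate with the dimension. The linear and MF expressions cross at
$\Gamma\sim J/\sqrt d$, which suggests that the range of $\Gamma$ in the theorem
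has the right order of magnitude.

In conclusion, we proved that the transverse field first creates and then
destroys antiferromagnetic order just above the classical saturation field, on
every hypercubic lattice of sufficiently high dimension. The initial slope of
the phase boundary is asymptotic to $0.5232\ldots\times\sqrt d$. This constant
differs from the one suggested by the classical hard-core gas because virtual
spin flips have a distribution of lifetimes, and a long-lived flip blocks its
neighbors more effectively.

Our argument gives no explicit value of $d_0$. It therefore does not prove
reentrance for $d=2$ or $3$, where we obtain only the upper bounds above. The
infrared bound \eqref{eq:ir} does hold in these dimensions, and improving its
constant is a possible route to the cubic lattice. The existence of the
limiting slope at fixed $d$ and the crossover at $\Gamma\sim J/\sqrt d$ are
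also left open.

\begin{thebibliography}{99}
\bibitem{browaeys} A. Browaeys and T. Lahaye, Nat. Phys. \textbf{16}, 132 (2020).
\bibitem{ovchinnikov} A. A. Ovchinnikov, D. V. Dmitriev, V. Ya. Krivnov, and
V. O. Cheranovskii, Phys. Rev. B \textbf{68}, 214406 (2003).
\bibitem{kaneko} R. Kaneko, Y. Douda, S. Goto, and I. Danshita, arXiv:2103.12364.
\bibitem{yue} M. Yue, Z. Wang, B. Mukherjee, and Z. Cai, arXiv:2103.15287.
\bibitem{li} J. Li, G. Giudici, and H. Pichler, arXiv:2311.08965.
\bibitem{hadas} D. Hadas and R. Peled, arXiv:2603.27144.
\bibitem{keevash} P. Keevash, arXiv:2612.37337.
\bibitem{weitz} D. Weitz, in \emph{Proceedings of the 38th ACM Symposium on
Theory of Computing} (2006), p.~140.
\bibitem{yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799 (2006).
\bibitem{meeron} E. Meeron, Phys. Rev. Lett. \textbf{25}, 152 (1970).
\bibitem{michelen} M. Michelen and W. Perkins, arXiv:2109.01094.
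\bibitem{fkg} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre,
Commun. Math. Phys. \textbf{22}, 89 (1971).
\bibitem{newman} C. M. Newman, Commun. Math. Phys. \textbf{74}, 119 (1980).
\bibitem{biskupchayes} M. Biskup and L. Chayes,
Commun. Math. Phys. \textbf{238}, 53 (2003).
\bibitem{fss} J. Fr\"ohlich, B. Simon, and T. Spencer,
Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{biskup} M. Biskup, arXiv:math-ph/0610025.
\bibitem{gnz} X. X. Nguyen and H. Zessin, Math. Nachr. \textbf{88}, 105 (1979).
\bibitem{lebowitz} J. L. Lebowitz, Commun. Math. Phys. \textbf{35}, 87 (1974);
J. K. Percus, Commun. Math. Phys. \textbf{40}, 283 (1975).
\bibitem{last} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}
(Cambridge University Press, Cambridge, 2017), Chap.~20.
\end{thebibliography}

\end{document}
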